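\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\step}[1]{\par\medskip{\bf #1}}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}
\title[Partial regularity for chemotaxis-Navier-Stokes]{A velocity criterion and logarithmic Hausdorff measure for the singular set of the 3D chemotaxis-Navier-Stokes equations}
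\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The chemotaxis-Navier-Stokes equations describe bacteria that swim towards oxygen, consume it, and stir the surrounding fluid by their weight. The known dissipation criteria for suitable weak solutions in three dimensions require smallness of the bacteria, the oxygen and the fluid together. We prove that the fluid alone decides regularity: an interior point is regular if $\limsup_{r\to0}r^{-1}\int_{Q_r}|\nabla u|^2$ is below an absolute constant. We also prove that the interior singular set has zero parabolic Hausdorff measure for the gauge $r\ln^2(1/r)$, and more generally for $r\,m(r)$ whenever $m$ is nonincreasing and $\int_0 dr/(r\sqrt{m(r)})=\infty$. The gauges previously known for this system were $r^{1+\delta}$ and, for constant sensitivity and linear consumption, $r$.
\end{abstract}
\maketitle

\section{Introduction}

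Partial regularity for the Navier-Stokes equations goes back to Scheffer \cite{Sch}. Caffarelli-Kohn-Nirenberg \cite{CKN} proved that a suitable weak solution is regular wherever the scaled dissipation $r^{-1}\int_{Q_r}|\nabla u|^2$ stays small as $r\to0$, and deduced that its singular set $\cS$ satisfies $\cP^1(\cS)=0$. The gauge $r$ was later enlarged to $r\ln^\gamma(1/r)$, for small $\gamma$ by Choe-Lewis \cite{CL} and for $\gamma=1$ by Lei-Ren \cite{LR}. Recently Lin reached $\gamma=2$, with further squared iterated logarithms. We know that work through the account of Liu-Peng \cite{LP}, who obtained an integral condition on the gauge for the hyperdissipative equations.

We study the same questions for the model that Tuval et al.\ \cite{Tu} proposed for the bacterial suspensions observed in \cite{Do}:
\begin{equation}\label{eq}
\left\{\begin{aligned}
&\partial_tn+u\cdot\nabla n-\Delta n=-\nabla\cdot(\chi(c)n\nabla c),\\
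&\partial_tc+u\cdot\nabla c-\Delta c=-\kappa(c)n,\\
&\partial_tu+u\cdot\nabla u-\Delta u+\nabla P=-n\nabla\phi,\qquad\nabla\cdot u=0.
\end{aligned}\right.
\end{equation}
The unknowns are the cell density $n$, the oxygen concentration $c$, the velocity $u$ and the pressure $P$. With $M$ an upper bound for $c$, we assume throughout that
\begin{equation}\label{hyp}
\nabla\phi\in L^\infty,\qquad \chi,\kappa\in C([0,M]),\qquad s\chi(s)^2\le K_0\kappa(s)\ \text{ on }[0,M]
\end{equation}
for some $K_0>0$. The conditions on $\chi$ and $\kappa$ follow from those of Chen-Li-Wang-Wang \cite{CLWW}, which are
\begin{equation}\label{hyp2}
\chi,\kappa\in C^2([0,\infty)),\qquad \chi,\kappa',\kappa''\ge0,\qquad\kappa(s)=\Theta_0s\chi(s)\quad(\Theta_0>0).
\end{equation}

We first recall what is known about smooth solutions. They exist globally near constant states, by Duan-Lorz-Markowich \cite{DLM}, and for large data in bounded convex planar domains, by Winkler \cite{W12}. In $\R^3$, with $\chi=1$ and $\kappa(c)=c$, Shi-Wang-Yang \cite{SWY} recently proved global regularity for large data when the term $u\cdot\nabla u$ is omitted.

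Next, for the full three-dimensional system, global weak solutions were constructed by Winkler \cite{W16} and Kang-Lee-Winkler \cite{KLW}, among others. Chen-Li-Wang \cite{CLW} showed that the singular set at the first blow-up time has zero $\frac53$-dimensional measure. Chen-Li-Wang-Wang introduced suitable weak solutions in \cite{CLWW0}. In \cite{CLWW} they proved that $z_0$ is regular if, for some $\delta\in(0,\frac1{10}]$,
\begin{equation}\label{old}
\limsup_{r\to0}\frac1{r^{1+\delta}}\int_{Q_r(z_0)}|\nabla\sqrt n|^2+\limsup_{r\to0}\frac1r\int_{Q_r(z_0)}\big(|\nabla^2\sqrt c|^2+|\nabla u|^2\big)
\end{equation}
is below a threshold depending on $\delta$, $\Theta_0$, $\chi$, $\phi$ and $\|c_0\|_{L^\infty}$. Here $Q_r(x_0,t_0)=B_r(x_0)\times(t_0-r^2,t_0)$. This gives $\cP^{1+\delta}(\cS)=0$, and they asked whether $\delta=0$ is possible. Chen-Yu \cite{CY} answered this for $\chi=1$ and $\kappa(c)=c$ in a half-space, boundary included. Their criterion involves all three dissipations, with $\sqrt{1+c}$ in place of $\sqrt c$, and their threshold depends on the data.

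We use a local definition that covers both settings.

\begin{definition}\label{def}
Let $\cO\subset\R^3\times\R$ be open. We call $(n,c,u,P)$ a \emph{suitable weak solution} of \eqref{eq} in $\cO$ if there are constants $a,\Lambda\ge0$ and $\alpha,\beta>0$ such that, with
\[
w=\sqrt{c+a},\qquad U=(\sqrt n,\sqrt\alpha\,\nabla w,\sqrt\beta\,u),\qquad b=\chi(c)\nabla c,\qquad f=n\nabla\phi,
\]
the following hold.

(i) $n\ge0$ and $0\le c\le M$. Locally in $\cO$, $U\in L^\infty_tL^2_x\cap L^2_tH^1_x$ and $P\in L^{3/2}$.

(ii) The system \eqref{eq}, with transport terms in divergence form, holds in distributions.

(iii) Put $\cE=n\ln n+\alpha|\nabla w|^2+\beta|u|^2$ and $\cD=|\nabla\sqrt n|^2+\alpha|\Delta w|^2+\beta|\nabla u|^2$. For every $0\le\psi\in C_c^\infty(\cO)$ and almost every $t$,
\begin{equation}\label{lei}
\begin{aligned}
\int(\cE\psi)(\cdot,t)+\frac1{20}\int_{-\infty}^t\!\int\cD\psi\le\int_{-\infty}^t\!\int\Big[&\cE(\partial_t\psi+\Delta\psi+u\cdot\nabla\psi)+(n\ln n+n)\,b\cdot\nabla\psi\\
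&+2\beta\,u\cdot(P\nabla\psi-f\psi)+\Lambda|\nabla c|^3|\nabla\psi|\Big].
\end{aligned}
\end{equation}
\end{definition}

\begin{remark}
The solutions of \cite{CLWW}, where $0\le c\le M=\|c_0\|_{L^\infty}$ and we take $M>0$, satisfy Definition~\ref{def} with $a=\Lambda=0$, $\alpha=2/\Theta_0$ and $\beta=18M/\Theta_0$. Those of \cite{CY} satisfy it in the open half-space with $a=1$. The case $n=c=0$ contains the suitable weak solutions of the Navier-Stokes equations.

There is a reason to weaken the inequality printed in \cite{CLWW}. For $n=0$, $u=0$ and $c$ a Gaussian solution of the heat equation, that inequality would imply $|\nabla\ln\sqrt c|^4\le6|\nabla^2\ln\sqrt c|^2$, which fails for large $|x|$. We therefore check in Proposition~\ref{exist} that global solutions in the sense of Definition~\ref{def} exist for all the data considered in \cite{CLWW}.
\end{remark}

A point of $\cO$ is \emph{regular} if $(n,\nabla c,u)$ is essentially bounded in a full neighborhood of it, and $\cS$ is the set of the other points. This is at least as demanding as the notion in \cite{CLWW}, which uses a backward cylinder. We have two main results.

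\begin{theorem}\label{main}
There is an absolute constant $\varepsilon_*>0$ with the following property. Assume \eqref{hyp}, and let $(n,c,u,P)$ be a suitable weak solution in $\cO$. Then $z_0\in\cO$ is regular if
\begin{equation}\label{crit}
\limsup_{r\to0}\frac1r\int_{Q_r(z_0)}|\nabla u|^2\le\varepsilon_*.
\end{equation}
\end{theorem}

\begin{theorem}\label{gauge}
Assume \eqref{hyp}, and let $(n,c,u,P)$ be a suitable weak solution in $\cO$. Let $h(r)=r\,m(r)$, where $m:(0,1]\to[1,\infty)$ is nonincreasing and
\begin{equation}\label{div}
\int_0^1\frac{dr}{r\sqrt{m(r)}}=\infty.
\end{equation}
Then $\cP^h(\cS)=0$. In particular, this holds for $h(r)=r$ and for $h(r)=r\ln^2(e/r)$.
\end{theorem}

\begin{remark}
Condition \eqref{crit} is exactly the criterion of \cite{CKN}. The terms of \eqref{old} involving $n$ and $c$ are gone, and $\varepsilon_*$ does not depend on $\chi$, $\kappa$, $\phi$, $M$ or the constants in Definition~\ref{def}. Theorem~\ref{gauge} covers all the gauges mentioned above for the Navier-Stokes equations. We do not know whether \eqref{div} is optimal; any improvement in this class would also apply to those equations. We do not treat boundary points.
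\end{remark}

Both theorems rest on the following criteria.

\begin{theorem}\label{eps}
Assume \eqref{hyp}, and let $(n,c,u,P)$ be a suitable weak solution in $\cO$.

{\rm(i)} There is an absolute constant $\varepsilon_1>0$ such that $z_0\in\cO$ is regular if
\[
\limsup_{r\to0}r^{-3/5}\|u\|_{L^2_tL^5_x(Q_r(z_0))}<\varepsilon_1.
\]
In particular, $\cS$ is exactly the set of points near which $u$ is not essentially bounded.

{\rm(ii)} Let $\cO'\Subset\cO$ be open and let $A>0$. There are $r_0,\delta>0$, which may depend on the solution, such that $Q_{r/2}(z_0)\cap\cS=\emptyset$ whenever $r\le r_0$, $Q_r(z_0)\subset\cO'$ and, with norms over $Q_r(z_0)$,
\begin{gather*}
r^{-1}\big(\|U\|^2_{L^\infty_tL^2_x}+\|\nabla U\|^2_{L^2}\big)+r^{-3/2}\|P-(P)_{B_r(x_0)}\|_{L^1_tL^2_x}\le A,\\
r^{-6/5}\|\nabla U\|^2_{L^2_tL^{15/8}_x}\le\delta.
\end{gather*}
\end{theorem}

\begin{remark}
Part (i) is a criterion of the type proved for the Navier-Stokes equations in \cite{GKT}. Its proof uses that the rescaled oxygen concentration tends to a constant and that consumption prevents the cells from concentrating. This mechanism is due to \cite{SWY}, where the solution is classical and the Stokes equations give $u\in L^\infty_tL^3_x$. Here the drift is controlled only at one point, and the fluid has no energy inequality of its own. We use the logarithmic method of Moser \cite{Mo} (see \cite{NU} for divergence-free drifts) and the sublinear flux bound \eqref{sub}.

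Theorem~\ref{gauge} combines a recurrence between scales, driven by a mixed norm of the gradient, with a Frostman measure. This scheme is due to Lin, as described in \cite{LP}, and \eqref{div} is the condition of \cite{LP}. The new point is that the recurrence survives the chemotactic coupling with no logarithmic loss, once the entropy is measured relative to the time-dependent mean density.
\end{remark}

Sections 2 and 3 derive Theorems \ref{main} and \ref{gauge} from Theorem~\ref{eps}, which is proved in Section 4. The appendix contains three standard lemmas and the existence result.

We fix a solution and an open set $\cO'\Subset\cO$. All cylinders lie in $\cO'$ and have radius at most $1$. The letter $C$ denotes absolute constants. The letter $K$ denotes constants that may depend on the coefficients, the solution and $\cO'$, but not on the cylinder. We write $Q_r=Q_r(0,0)$, $\|\cdot\|_{p,q}$ for the norm of $L^p_tL^q_x(Q_1)$, $(g)_B$ for the spatial mean over $B$, and $\cL=\partial_t+u\cdot\nabla-\Delta$.

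\section{Proof of Theorem \ref{main}}

In this section we take Theorem~\ref{eps} for granted. Steps I and II do not use it, and will be needed again later.

The first equation of \eqref{eq} gives the mass identity
\begin{equation}\label{mass}
\int(n\psi)(\cdot,t)=\int_{-\infty}^t\!\int n\big(\partial_t\psi+\Delta\psi+(u+b)\cdot\nabla\psi\big),
\end{equation}
which is also combined with the entropy in \cite{CLWW,CY}. Subtracting a multiple of \eqref{mass} shows that \emph{\eqref{lei} remains true with $\ln n$ replaced everywhere by $\ln(n/\lambda)$, for any constant $\lambda>0$.} Hence Definition~\ref{def} is invariant, with the same constants, under the scaling
\begin{equation}\label{scale}
(n,c,u,P,\phi)\mapsto(r^2n,\,c,\,ru,\,r^2P,\,\phi)(x_0+rx,\,t_0+r^2t).
\end{equation}
For $z=(x,t)$, with norms over $Q_r(z)$, we use the invariant quantities
\begin{align*}
E(z,r)&=r^{-1}\big(\|U\|^2_{L^\infty_tL^2_x}+\|\nabla U\|^2_{L^2}\big),&F(z,r)&=r^{-6/5}\|\nabla U\|^2_{L^2_tL^{15/8}_x},\\
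L(z,r)&=r^{-3/5}\|U\|_{L^2_tL^5_x},&V(z,r)&=r^{-3/5}\|u\|_{L^2_tL^5_x},\\
\Pi(z,r)&=r^{-3/2}\|P-(P)_{B_r(x)}\|_{L^1_tL^2_x},&J(z,r)&=\|f\|_{L^2_tL^{3/2}_x}.
\end{align*}
When $Q_r(z)$ has been rescaled to $Q_1$, we keep the names of the unknowns and write $E,F,\dots$ for the values at $(z,r)$. We often use the embedding $W^{1,15/8}(B_1)\subset L^5(B_1)$ and the bound
\begin{equation}\label{emb}
\|U\|_{2,6}+\|U\|_{10/3,10/3}\le CE^{1/2}.
\end{equation}

\step{Step I: Estimate of the force.}
Since $\sqrt n\in L^\infty_tL^2_x\cap L^2_tL^6_x$ locally, we have $f\in L^2_tL^{3/2}_x$ locally. After rescaling, $|\nabla\phi|\le Kr$ and $\|n\|_{\infty,1}\le K/r$, so $J\le Kr\|\sqrt n\|_{\infty,2}\|\sqrt n\|_{2,6}\le Kr^{1/2}E^{1/2}$. Thus
\begin{equation}\label{force}
\lim_{r\to0}J(z,r)=0,\qquad J(z,r)\le Kr^{1/2}E(z,r)^{1/2}.
\end{equation}

\step{Step II: Estimate of the pressure.}
Rescale to $Q_1$, and let $v=u-\xi(t)$ with $\xi\in L^2(-1,0;\R^3)$. For almost every $t$ we have $-\Delta P=\partial_i\partial_j(v_iv_j)+\nabla\cdot f$. Put
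\[
P_1=(-\Delta)^{-1}\big[\partial_i\partial_j(1_{B_1}v_iv_j)+\nabla\cdot(1_{B_1}f)\big].
\]
Then $\|P_1\|_{L^2(\R^3)}\le C(\|v\|_{L^4(B_1)}^2+\|f\|_{L^{6/5}(B_1)})$. The function $P-P_1$ is harmonic in $B_1$, so
\[
\sup_{B_{1/2}}|\nabla(P-P_1)|\le C\|P-(P)_{B_1}\|_{L^2(B_1)}+C\|P_1\|_{L^2(B_1)}.
\]
Consequently, whenever $Q_\theta(z')\subset Q_{1/2}$,
\begin{equation}\label{press}
\Pi(z',\theta)\le C\theta\,\Pi+C\theta^{-3/2}\big(\|u-\xi\|_{2,4}^2+J\big).
\end{equation}
The same decomposition on a slightly larger ball, with the harmonic part estimated by its $L^1$ norm, shows that $\Pi$ is finite.

\step{Step III: Estimate of the mean velocity.}
Let $d(r)^2=r^{-1}\int_{Q_r(z_0)}|\nabla u|^2$. We take $\varepsilon_*<1$, so that $d=d(r)\le1$ for small $r$. Rescale $Q_r(z_0)$ to $Q_1$, fix $\varphi\in C_c^\infty(B_1)$ with $\int\varphi=1$, and put $\bar u(t)=\int u\varphi$. The Sobolev-Poincar\'e inequality gives $\|u-\bar u\|_{2,5}\le Cd$. By the momentum equation,
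\[
\bar u'=\int\big[-(u\cdot\nabla u)\varphi-(\nabla\varphi\cdot\nabla)u+(P-(P)_{B_1})\nabla\varphi-f\varphi\big].
\]
Hence $\|\bar u\|_{L^\infty}\le\|\bar u\|_{L^1}+\|\bar u'\|_{L^1}\le C(V+\Pi+d+J)$. Therefore, for $\theta\le\frac12$,
\begin{equation}\label{vel}
V(z_0,\theta r)\le C\theta(V+\Pi+d+J)+C\theta^{-3/5}d.
\end{equation}

\step{Step IV: Iteration.}
Add \eqref{vel} to \eqref{press} with $\xi=\bar u$, and fix a small absolute $\theta$. For small $r$ we obtain
\[
(V+\Pi)(z_0,\theta r)\le\tfrac12(V+\Pi)(z_0,r)+C\big(d(r)+J(z_0,r)\big).
\]
By \eqref{crit} and \eqref{force}, $\limsup_kV(z_0,\theta^kr)\le C\varepsilon_*^{1/2}$. For $\theta^{k+1}r\le\rho\le\theta^kr$ we have $V(z_0,\rho)\le\theta^{-3/5}V(z_0,\theta^kr)$. So $\limsup_{\rho\to0}V(z_0,\rho)\le C\varepsilon_*^{1/2}<\varepsilon_1$ for a suitable absolute $\varepsilon_*$, and Theorem~\ref{eps}(i) applies. \qed

\section{Proof of Theorem \ref{gauge}}

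\begin{definition}
The parabolic Hausdorff measure of $\Sigma\subset\R^3\times\R$ with gauge $h$ is
\[
\cP^h(\Sigma)=\lim_{\delta\to0}\inf\Big\{\sum_jh(\rho_j):\ \Sigma\subset\bigcup_jQ_{\rho_j}(z_j),\ \rho_j\le\delta\Big\}.
\]
We write $\cP^s$ when $h(r)=r^s$.
\end{definition}

The proof has five steps. Only the first two use the equations.

\step{Step I: Relative entropy estimate.}
Rescale $Q_r(z)$ to $Q_1$. We claim that, whenever $Q_\theta(z')\subset Q_{1/2}$,
\begin{equation}\label{one}
E(z',\theta)\le C\theta^2(1+E)+K\theta^{-1}(1+E^{1/2})(1+F+\Pi).
\end{equation}

Let $\varphi=\zeta^4$, where $\zeta\in C_c^\infty(B_1;[0,1])$ equals $1$ on $B_{3/4}$. Then $|\nabla\varphi|+|\Delta\varphi|\le C\varphi^{1/2}$. Write $\langle g\rangle=\int g\varphi/\int\varphi$ and set
\begin{gather*}
\lambda(t)=1+\langle n\rangle,\qquad\bar u(t)=\langle u\rangle,\qquad\varphi_u=\Delta\varphi+u\cdot\nabla\varphi,\\
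H=n\ln(n/\lambda)-n+\lambda,\qquad\tilde\cE=H+\alpha|\nabla w|^2+\beta|u-\bar u|^2.
\end{gather*}
Note that $\int\varphi_u\,dx=0$ and $\lambda+\beta|\bar u|^2\le1+CE$. The functions $\lambda$ and $\bar u$ are absolutely continuous, because
\begin{equation}\label{means}
\frac d{dt}\int n\varphi=\int(n\varphi_u+nb\cdot\nabla\varphi),\qquad\frac d{dt}\int u\varphi=\int(u\varphi_u+P\nabla\varphi-f\varphi).
\end{equation}
A direct computation gives
\[
\int(\tilde\cE-\ln\lambda)\varphi=\int\cE\varphi-\big(\lambda\ln\lambda-1+\beta|\bar u|^2\big)\int\varphi.
\]
Use \eqref{lei} with $\psi$ equal to $\varphi$ times a function of time, and differentiate the last term by \eqref{means}. In the sense of distributions on $(-1,0)$,
\begin{equation}\label{rel}
\begin{aligned}
\frac d{dt}\int(\tilde\cE-\ln\lambda)\varphi+\frac1{20}\int\cD\varphi\le{}&\int\Big[\tilde\cE\varphi_u+n\ln\frac n\lambda\;b\cdot\nabla\varphi+\Lambda|\nabla c|^3|\nabla\varphi|\Big]\\
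&+2\beta\int(u-\bar u)\cdot\big[(P-(P)_{B_1})\nabla\varphi-f\varphi\big].
\end{aligned}
\end{equation}

We estimate the right side at a fixed time, with norms over $B_1$. Put $y(t)=1+\|\nabla U(t)\|_{15/8}$, so that $\int_{-1}^0y^2\le2(1+F)$. Since $w$ is bounded, integration by parts gives $|\langle\nabla w\rangle|\le K$. Also
\[
0\le\sqrt\lambda-\langle\sqrt n\rangle\le\big(\lambda-\langle\sqrt n\rangle^2\big)^{1/2}=\Big(1+\big\langle(\sqrt n-\langle\sqrt n\rangle)^2\big\rangle\Big)^{1/2}\le Cy.
\]
The Sobolev-Poincar\'e inequality therefore yields
\begin{equation}\label{five}
\|\sqrt n-\sqrt\lambda\|_5+\|\nabla w\|_5+\|u-\bar u\|_5\le Ky.
\end{equation}
For $s\ge0$ one has
\begin{equation}\label{elem}
(\sqrt s-1)^2\le s\ln s-s+1\le C(\sqrt s-1)^2(1+s)^{1/10}.
\end{equation}
Take $s=n/\lambda$. Since $\langle n/\lambda\rangle\le1$, H\"older's inequality gives
\[
\|H\varphi^{1/2}\|_2\le C\|\sqrt n-\sqrt\lambda\|_5^2\Big(\int(1+n/\lambda)\varphi\Big)^{1/10}\le Ky^2.
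\]
Hence $\|\tilde\cE\varphi^{1/2}\|_2\le Ky^2$. We have $|b|+|\nabla c|\le K|\nabla w|$ and
\[
n\ln(n/\lambda)=H+(\sqrt n-\sqrt\lambda)(\sqrt n+\sqrt\lambda).
\]
So the first integral on the right of \eqref{rel} is at most
\[
K\|\tilde\cE\varphi^{1/2}\|_2\big(1+\|U\|_2\big)+K\|\sqrt n-\sqrt\lambda\|_4\|\nabla w\|_4\|\sqrt n+\sqrt\lambda\|_2\le K(1+E^{1/2})y^2.
\]
By \eqref{five} and \eqref{force}, the second has $L^1(-1,0)$ norm at most
\[
KE^{1/2}\Pi+KJ(1+F)^{1/2}\le KE^{1/2}(1+F+\Pi).
\]

Integrate \eqref{rel} from $t'$ to $t\in(-\frac14,0)$, average over $t'\in(-1,-\frac14)$, and use $0\le\ln\lambda\le CE^{1/2}$. On the left use \eqref{elem} and, with $\rho=\frac12$, the elliptic estimate
\begin{equation}\label{ell}
\int_{B_\rho}|\nabla^2w|^2\le C\int_{B_{3\rho/2}}\big(|\Delta w|^2+\rho^{-2}|\nabla w|^2\big).
\end{equation}
With $\bar U(t)=(\sqrt\lambda,0,\sqrt\beta\,\bar u)$, the result is
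\[
\esssup_{-1/4<t<0}\int_{B_{1/2}}|U-\bar U|^2+\int_{Q_{1/2}}|\nabla U|^2\le K(1+E^{1/2})(1+F+\Pi).
\]
Since $|\bar U|^2\le1+CE$, this proves \eqref{one}.

\step{Step II: A linear recurrence near singular points.}
Put $Y=1+E^{1/2}+\theta^{-3}\Pi$. By \eqref{one} and Young's inequality,
\[
E(z',\theta)^{1/2}\le C\theta(1+E^{1/2})+K\theta^{-2}(1+F+\Pi).
\]
Add $\theta^{-3}$ times \eqref{press} with $\xi=(u)_{B_1}$, and use \eqref{force}:
\[
Y(z',\theta)\le K\big(\theta+\theta^{-9/2}r^{1/2}\big)Y+K\theta^{-9/2}(1+F).
\]
For the rest of this section fix $\theta\le\frac1{10}$ with $1/\theta\in\mathbb N$ and $K\theta\le\frac14\theta^{1/2}$. For small $r$ we get
\[
Y(z',\theta)\le\tfrac12\theta^{1/2}Y+K_1(1+F).
\]
If $Y\ge2K_1\theta^{-1/2}$, then $K_1\le\frac12\theta^{1/2}Y$. If not, and if $Q_{1/2}$ contains a singular point, then Theorem~\ref{eps}(ii) gives $F\ge\delta$ for a fixed $\delta>0$, so $K_1\le KF$. In the original variables, there is thus $r_*>0$ such that
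\begin{equation}\label{rec}
Y(z',\theta r)\le\theta^{1/2}Y(z,r)+KF(z,r)
\end{equation}
whenever $r\le r_*$, $Q_{\theta r}(z')\subset Q_{r/2}(z)$ and $Q_{r/2}(z)\cap\cS\ne\emptyset$.

\step{Step III: A Frostman measure.}
Let $r_k=\theta^k$. A \emph{cell} of generation $k$ is a set
\[
I=D_I\times[\tau,\tau+r_k^2),\qquad D_I=x+[0,r_k)^3,\qquad x\in r_k\mathbb Z^3,\quad\tau\in r_k^2\mathbb Z.
\]
It is partitioned by its children, the cells of generation $k+1$ that it contains. Put
\[
r_I=r_k,\quad z_I=(x,\tau+2r_k^2),\quad I^*=Q_{6r_k}(z_I),\quad Y_I=Y(z_I,6r_k),\quad F_I=F(z_I,6r_k).
\]
The cylinder $Q_{3r_k}(z_I)$ contains $I$, and it contains $(I')^*$ for each child $I'$ of $I$.

Since $\cS$ is relatively closed in $\cO$ and $\cO'$ is arbitrary, it suffices to treat a compact set $\Sigma\subset\cS\cap\cO'$. Suppose that $\cP^h(\Sigma)>0$. Choose $k_0$ so that $6r_{k_0}\le r_*$ and $I^*\subset\cO'$ for all cells of generation $k_0$ meeting $\Sigma$.

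Let $\mathcal H(I)$ be the infimum of $\sum_jh(r_{I_j})$ over covers of $\Sigma\cap I$ by cells $I_j\subset I$. Then $\mathcal H(I)\le h(r_I)$, and $\mathcal H(I)$ is at most the sum of $\mathcal H$ over the children of $I$. Since $h(3r)\le3h(r)$ and $\cP^h(\Sigma)>0$, some cell $I_{k_0}$ of generation $k_0$ has $\mathcal H(I_{k_0})>0$. Give it the mass $\mu(I_{k_0})=\mathcal H(I_{k_0})$. Then divide the mass of each cell among its children in proportion to $\mathcal H$. By induction,
\[
\mu(I)\le\mathcal H(I)\le h(r_I).
\]
In particular, cells of positive mass meet $\cS$. From now on we consider only such cells. The masses define a finite measure $\mu$ on the chains $I_{k_0}\supset I_{k_0+1}\supset\cdots$.

Along a chain write $\mu_k=\mu(I_k)$, $Y_k=Y_{I_k}$ and $F_k=F_{I_k}$, and define
\[
\nu_k=\max_{k_0\le i\le k}\theta^{5(k-i)/4}\mu_i,\qquad p_k=\frac{r_k}{\nu_k},\qquad\omega_{I_k}=\frac{\mu_k}{\nu_k}\le1.
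\]
These numbers depend only on $I_k$. Since $\nu_{k+1}=\max(\theta^{5/4}\nu_k,\mu_{k+1})\le\nu_k$,
\begin{equation}\label{pk}
\theta p_k\le p_{k+1}\le\theta^{-1/4}p_k,\quad\text{with equality on the right if }\nu_{k+1}\ne\mu_{k+1}.
\end{equation}
Since $m$ is nonincreasing,
\begin{equation}\label{pm}
p_k=\min_{k_0\le i\le k}\theta^{-(k-i)/4}\frac{r_i}{\mu_i}\ge\frac1{m(r_k)}.
\end{equation}
Finally, $\nu_j\ge\theta^{5(j-i)/4}\mu_i$ shows that, for $I$ of generation $i$ and $j\ge i$,
\begin{equation}\label{thin}
\sum_{I'\subset I,\ r_{I'}=r_j}\omega_{I'}\le\theta^{-5(j-i)/4}.
\end{equation}

\step{Step IV: A packing estimate.}
We claim that for every cell $I$,
\begin{equation}\label{pack}
\sum_{I'\subset I}\omega_{I'}r_{I'}F_{I'}\le C\int_{I^*}|\nabla U|^2\le Cr_IY_I^2,
\end{equation}
where the sum includes $I'=I$. This is a form of Carleson's embedding. For fixed $t$, let $g=(1_{I^*}|\nabla U|^{15/8})(\cdot,t)$, and let $\mathcal Mg$ be its uncentered maximal function in $\R^3$. Let $\mathcal C_t$ consist of the cells $I'\subset I$ for which $t$ lies in the time interval of $(I')^*$. By the definition of $F$, the left side of \eqref{pack} is at most
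\begin{equation}\label{pack2}
C\int\sum_{I'\in\mathcal C_t}\omega_{I'}|D_{I'}|\inf_{D_{I'}}(\mathcal Mg)^{16/15}\,dt.
\end{equation}
If $I'\in\mathcal C_t$, then every cell between $I'$ and $I$ belongs to $\mathcal C_t$. A grid cube $D\subset D_I$ is the base of at most $36$ cells of $\mathcal C_t$. So \eqref{thin} gives
\[
\sum_{I'\in\mathcal C_t,\ D_{I'}\subset D}\omega_{I'}|D_{I'}|\le36|D|\sum_{l\ge0}\theta^{(3-5/4)l}\le C|D|.
\]
Apply this to the maximal grid cubes in $D_I\cap\{(\mathcal Mg)^{16/15}>s\}$ and integrate over $s>0$. The sum in \eqref{pack2} is then at most $C\int(\mathcal Mg)^{16/15}\le C\int g^{16/15}$, by the maximal theorem. This proves \eqref{pack}.

\step{Step V: Summation along a chain.}
By \eqref{rec} and \eqref{pk}, $p_{k+1}Y_{k+1}\le\theta^{1/4}p_kY_k+Kp_kF_k$. Hence
\[
T_k:=\sum_{j\ge k}p_jY_j\le K\Big(p_kY_k+\sum_{j\ge k}p_jF_j\Big).
\]
Integrate over the chains through a cell $I$ of generation $k$. Using $\mu_jp_j=\omega_{I_j}r_j$, \eqref{pack} and $Y_I\ge1$, we find
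\[
\int_{\{I_k=I\}}T_k\,d\mu\le Kr_kY_I^2.
\]
In particular $T_{k_0}$ is integrable. Jensen's inequality for $s\mapsto s^{-1/2}$ now gives
\[
\mu(I)\Big(\frac{\mu(I)}{r_k}\Big)^{1/2}\le KY_I\int_{\{I_k=I\}}T_k^{-1/2}\,d\mu.
\]
Multiply by $p_k$ and sum over $I$ and $k$. Since $p_kY_k=T_k-T_{k+1}$,
\[
\int\sum_kp_k\Big(\frac{\mu_k}{r_k}\Big)^{1/2}d\mu\le K\int\sum_k\frac{T_k-T_{k+1}}{T_k^{1/2}}\,d\mu\le2K\int T_{k_0}^{1/2}\,d\mu<\infty.
\]
Thus there is a chain along which
\[
\sum_kp_k<\infty\qquad\text{and}\qquad\sum_{k\in\mathcal G}p_k^{1/2}<\infty,\qquad\text{where }\mathcal G=\{k:\nu_k=\mu_k\}.
\]
The set $\mathcal G$ is infinite, since otherwise $p_k\to\infty$ by \eqref{pk}. If $k'$ is the first element of $\mathcal G$ larger than $k$, then \eqref{pk} gives $p_k\le\theta^{-1}\theta^{(k'-1-k)/4}p_{k'}$. Summing geometric series and using \eqref{pm}, we obtain
\[
\int_0^{r_{k_0}}\frac{dr}{r\sqrt{m(r)}}\le K\sum_km(r_k)^{-1/2}\le K\sum_kp_k^{1/2}\le K\sum_{k\in\mathcal G}p_k^{1/2}<\infty.
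\]
This contradicts \eqref{div}. \qed

\section{Proof of Theorem \ref{eps}}

We first prove a decay estimate in which chemotaxis appears as a remainder $R$. We then bound $R$ in two ways: by smallness of $U$ in Step II, and by oxygen consumption in Steps IV and V.

\step{Step I: Decay estimate.}
Rescale $Q_r(z)$ to $Q_1$. If $E>0$, put
\[
Z=E^{1/2}n^{1/2}+E^{-1/24}n^{25/24},\qquad R=R(z,r)=\int_{Q_{1/2}}\big(Z|b|+|\nabla c|^3\big).
\]
If $E=0$, put $R=0$; then \eqref{dec0} below is trivial. We have
\[
n-E\le n\ln(n/E),\qquad n|\ln(n/E)|+n\le CZ.
\]
Write $n^{25/24}=n^{13/24}\sqrt n$ and note that $\frac{13}{24}+\frac16\le\frac45$. H\"older's inequality and \eqref{emb} give
\begin{equation}\label{Z}
\big\|Z+|U|^2\big\|_{2,5/4}\le CE.
\end{equation}

Let $\Gamma$ be the heat kernel and let $\theta\le\frac18$. As in \cite{CKN}, take $\psi=\theta^2\Gamma(x,\theta^2-t)\eta(x,t)$ for $t\le0$, where $0\le\eta\le1$ is a fixed cutoff for $Q_{1/2}$ that equals $1$ on $Q_{1/4}$. Then
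\[
\psi\ge\frac1{C\theta}\ \text{ on }Q_{2\theta},\qquad\int\psi\,dx\le\theta^2,\qquad|\partial_t\psi+\Delta\psi|\le C\theta^2,\qquad\psi+|\nabla\psi|\le C\theta^{-2}.
\]
Use \eqref{lei} with $\ln(n/E)$ in place of $\ln n$, and with $P-(P)_{B_1}$ in place of $P$. Its first term is at least $\int|U|^2\psi-\theta^2E$. By \eqref{ell}, \eqref{Z} and \eqref{force},
\begin{equation}\label{dec0}
E(z,\theta r)\le C\theta^2E+C\theta^{-2}\big(VE+\beta^{1/2}\Pi E^{1/2}\big)+K\theta^{-2}\big(r^{1/2}E+R\big).
\end{equation}
Since $\beta^{1/2}\|u\|_{2,4}^2\le CVE^{1/2}$, estimate \eqref{press} with $\xi=0$ gives
\[
\beta\,\Pi(z,\theta r)^2\le C\theta^2\beta\,\Pi^2+\theta^{-3}(CV^2+Kr)E.
\]
Set $G=E+\theta^{-8}\beta\,\Pi^2$. Then $\theta^{-2}\beta^{1/2}\Pi E^{1/2}\le\theta^2G$, so
\[
G(z,\theta r)\le\big[C\theta^2+C\theta^{-11}(V+V^2)+K\theta^{-11}r^{1/2}\big]G+K\theta^{-2}R.
\]
For the rest of this section fix an absolute $\theta$ with $C\theta^2\le\frac14\theta^{3/2}$. There are then an \emph{absolute} $\varepsilon_1>0$ and some $r_0>0$ such that
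\begin{equation}\label{dec}
r\le r_0,\quad V(z,r)\le\varepsilon_1\quad\Longrightarrow\quad G(z,\theta r)\le\tfrac12\theta^{3/2}G(z,r)+KR(z,r).
\end{equation}

\step{Step II: Smallness on finitely many scales.}
We have $V\le KL$, and \eqref{Z} gives $R\le KLE$. So there is $\varepsilon_2>0$ such that
\begin{equation}\label{dec2}
r\le r_0,\quad L(z,r)\le\varepsilon_2\quad\Longrightarrow\quad G(z,\theta r)\le\theta^{3/2}G(z,r).
\end{equation}

\begin{proposition}\label{finite}
For each $A'>0$ there is $N\in\mathbb N$ with the following property. Let $\mathcal U$ be open and let $r\le r_0$. If $G(z,r)\le A'$ and $L(z,\theta^kr)\le\varepsilon_2$ for all $z\in\mathcal U$ and $0\le k\le N$, then $\mathcal U\cap\cS=\emptyset$.
\end{proposition}

\begin{proof}
By \eqref{emb}, $L\le CG^{1/2}$. Choose $N$ with $C(\theta^{3N/2}A')^{1/2}\le\varepsilon_2$. By induction, \eqref{dec2} applies at every scale $\theta^kr$, and $G(z,\theta^kr)\le\theta^{3k/2}A'$ for all $k$. Hence, for $z\in\mathcal U$ and $\rho\le r$,
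\[
\int_{Q_\rho(z)}|U|^3\le C\rho^2E(z,\rho)^{3/2}\le C(A')^{3/2}r^{-9/4}\rho^{17/4}.
\]
Lemma~\ref{morrey} completes the proof.
\end{proof}

\step{Step III: Proof of (ii).}
Rescale $Q_r(z_0)$ to $Q_1$, and split $U$ into $(U)_{B_1}$ and $U-(U)_{B_1}$. For $z\in Q_{1/2}$ and $\rho\le\frac12$ this gives
\[
L(z,\rho)\le C\rho A^{1/2}+C\rho^{-3/5}\delta^{1/2}.
\]
Fix $\rho\le\frac12$ with $C\rho A^{1/2}\le\varepsilon_2/2$. As $Q_\rho(z)\subset Q_1$, we have $G(z,\rho)\le A'$ for some $A'$ depending only on $A$, $\rho$ and $\beta$. Take $N$ from Proposition~\ref{finite}, and choose $\delta$ with $C(\theta^N\rho)^{-3/5}\delta^{1/2}\le\varepsilon_2/2$. The proposition then applies with $\mathcal U=Q_{1/2}$, which proves (ii).

\step{Step IV: The rescaled oxygen concentration becomes constant.}
Assume the hypothesis of (i). We may suppose that $\varepsilon_1\le1$, so $V(z_0,r)\le1$ for all small $r$. Let $M_r=\esssup_{Q_r(z_0)}c$, which decreases to a limit $M_0$ as $r\downarrow0$. Rescale $Q_r(z_0)$ to $Q_1$. We claim that, as $r\to0$,
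\begin{equation}\label{flat}
\int_{Q_{1/2}}\kappa(c)n\le K,\qquad\int_{Q_{1/2}}|\nabla c|\to0.
\end{equation}
Every term in the equation for $c$ belongs to $L^{5/3}(Q_1)$. The equation therefore holds almost everywhere, and the chain rule applies.

Put
\[
v=M_r-c\ge0,\qquad\gamma=M_r-M_0+r,\qquad\ell=\ln\frac1\gamma,\qquad g=\frac1\ell\ln\frac{M+1}{v+\gamma}.
\]
Then $\ell\to\infty$, and $0<g\le2$ for small $r$. Since $\cL v=\kappa(c)n\ge0$,
\begin{equation}\label{log}
\cL g+\ell|\nabla g|^2\le0\quad\text{in }Q_1.
\end{equation}
For every $\rho\le1$, the essential infimum of $v$ on $Q_{\rho/2}$ is $M_r-M_{\rho r/2}<\gamma$. So $\esssup_{Q_{\rho/2}}g\ge\frac12$ once $\ell\ge2\ln2$. Lemma~\ref{moser}, rescaled to $Q_\rho$, gives an absolute $\sigma>0$ with
\begin{equation}\label{low}
\frac1{|Q_\rho|}\int_{Q_\rho}g\ge\sigma\qquad(0<\rho\le1).
\end{equation}

Let $0\le\zeta\in C_c^\infty(B_1)$ be radially nonincreasing and equal to $1$ on $B_{3/4}$, and put $\bar g(t)=\int g\zeta^2/\int\zeta^2$. Testing \eqref{log} with $\zeta^2$ and using Young's inequality, we get
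\[
\frac d{dt}\int g\zeta^2+\frac\ell2\int|\nabla g|^2\zeta^2\le\frac C\ell\int_{B_1}(1+|u|^2).
\]
For such a weight, $\int|g-\bar g|^2\zeta^2\le C\int|\nabla g|^2\zeta^2$ (see \cite{Mo}). It follows that
\[
\int_{Q_{3/4}}|g-\bar g|^2\le\frac C\ell,\qquad\bar g(s)\ge\bar g(t)-\frac C\ell\quad(s<t).
\]
Fix $\rho<\frac12$. By \eqref{low}, the mean of $\bar g$ over $(-\rho^2,0)$ is at least $\sigma-o(1)$. Hence $\bar g(s)\ge\sigma-o(1)$ uniformly for $s<-\rho^2$. So $g\ge\sigma/2$ on $Q_{3/4}\cap\{t<-\rho^2\}$, outside a set of measure $o(1)$. Where $g\ge\sigma/2$ we have $v\le(M+1)\gamma^{\sigma/2}$. Since $\rho$ is arbitrary and $v\le M$, we conclude that $v\to0$ in $L^2(Q_{3/4})$.

Now let $\Phi=M_r^2-c^2+v$. Then $0\le\Phi\le Kv$ and $\cL\Phi=2|\nabla c|^2+(2c+1)\kappa(c)n$. Test this with a cutoff for $Q_{3/4}$ that equals $1$ on $Q_{1/2}$. For almost every $t\in(-\frac14,0)$,
\[
\int_{-1/4}^t\int_{B_{1/2}}\big(|\nabla c|^2+\kappa(c)n\big)\le\int_{B_{3/4}}\Phi(\cdot,t)+C\|\Phi\|_{L^2(Q_{3/4})}.
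\]
The right side is at most $K$. This gives the first part of \eqref{flat}, and also $\|\nabla c\|_{L^2(Q_{1/2})}\le K$. The mean of the right side over $t\in(-\rho^2,0)$ tends to zero. Splitting $Q_{1/2}$ at $t=-\rho^2$, we get $\int_{Q_{1/2}}|\nabla c|\le o(1)+K\rho$ for every $\rho$. This proves \eqref{flat}.

\step{Step V: Estimate of the chemotactic flux.}
Let $W=|\nabla c|/\sqrt c$, with $W=0$ where $c=0$. Apply Lemma~\ref{root} to the bounded function $w$ on $B_{3/4}\subset B_1$. It bounds $\int|\nabla w|^4$, and hence $\int|\nabla^2c|^2$, over $Q_{3/4}$ by $KE$. Apply it again to $c$ on $B_{1/2}\subset B_{3/4}$. Together with \eqref{emb}, this gives
\[
\int_{Q_{1/2}}\big(W^4+|\nabla c|^4\big)\le KE,\qquad\|n\|_{L^{5/3}(Q_1)}\le CE.
\]
By \eqref{hyp}, $|\chi(c)|c^{29/60}\le K(c\chi(c)^2)^{1/4}\le K\kappa(c)^{1/4}$. Thus, for $s\in\{\frac12,\frac{25}{24}\}$,
\[
n^s|b|\le K\big(\kappa(c)n\big)^{1/4}\,n^{s-1/4}\,|\nabla c|^{1/30}\,W^{29/30}.
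\]
Since $\frac14+\frac35(s-\frac14)+\frac1{30}+\frac{29}{120}\le1$, H\"older's inequality yields
\begin{equation}\label{sub}
\int_{Q_{1/2}}Z|b|\le K\Big(\int_{Q_{1/2}}\kappa(c)n\Big)^{1/4}\Big(\int_{Q_{1/2}}|\nabla c|\Big)^{1/30}E^{119/120}.
\end{equation}
Similarly, $\int_{Q_{1/2}}|\nabla c|^3\le K(\int_{Q_{1/2}}|\nabla c|)^{1/3}E^{2/3}$. Both powers of $E$ are less than one. So \eqref{flat} gives
\begin{equation}\label{Rsmall}
R(z_0,r)\le o(1)\big(1+E(z_0,r)\big)\qquad\text{as }r\to0.
\end{equation}

\step{Step VI: Proof of (i).}
By \eqref{dec} and \eqref{Rsmall}, $G(z_0,\theta r)\le\frac12G(z_0,r)+o(1)$ as $r\to0$. Hence $G(z_0,\theta^kr)\to0$ as $k\to\infty$. We may therefore fix $r\le r_0$ such that $Q_{2r}(x_0,t_0+r^2)\subset\cO'$ and
\[
L(z_0,\theta^kr)<\varepsilon_2\qquad\text{for all }k\ge0.
\]
For $z$ near $z_0$ we have $Q_r(z)\subset Q_{2r}(x_0,t_0+r^2)$, so $G(z,r)\le A'$ for some finite $A'$. Take $N$ from Proposition~\ref{finite}. Each function $L(\cdot,\theta^kr)$ is continuous, so the strict inequalities with $k\le N$ persist in a full neighborhood of $z_0$. By Proposition~\ref{finite}, $z_0$ is regular. \qed

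\section{Appendix}

The first lemma is a local form of an inequality of Lions-Villani \cite{LV}.

\begin{lemma}\label{root}
Let $0<\rho<\rho'\le1$ and $0\le g\in H^2(B_{\rho'})$. Then
\[
\int_{B_\rho\cap\{g>0\}}\frac{|\nabla g|^4}{g^2}\le C\int_{B_{\rho'}}\Big(|\nabla^2g|^2+\frac{|\nabla g|^2}{(\rho'-\rho)^2}\Big).
\]
\end{lemma}

\begin{proof}
By monotone convergence we may assume that $\inf g>0$. With $q=\nabla g\otimes\nabla g/g$,
\begin{equation}\label{qid}
\nabla\cdot(|q|\nabla g)=2\nabla^2g:q+|q|\Delta g-|q|^2.
\end{equation}
Testing with the square of a cutoff $\zeta$ gives $\|q\zeta\|_2\le4\|\zeta\nabla^2g\|_2+2\||\nabla g||\nabla\zeta|\|_2$.
\end{proof}

\begin{lemma}\label{moser}
Let $\nabla\cdot u=0$ and $\|u\|_{2,5}\le1$. Let $g\ge0$ be bounded, with $\nabla g\in L^2(Q_1)$, $\partial_tg\in L^1(Q_1)$ and $\cL g\le0$. Then $\esssup_{Q_{1/2}}g\le C\|g\|_{L^2(Q_1)}$.
\end{lemma}

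\begin{proof}
For $p\ge1$, the function $v=g^p$ is again a subsolution. Let $\frac12\le\rho<\rho+\delta\le1$, and let $\eta$ be a cutoff for $Q_{\rho+\delta}$ equal to $1$ on $Q_\rho$. Put $X=\|v\eta^3\|_{\infty,2}+\|\nabla(v\eta^3)\|_{2,2}$ and $X_0=\|v\|_{L^2(Q_{\rho+\delta})}$. Testing with $v\eta^6$ gives
\[
X^2\le C\delta^{-2}X_0^2+C\delta^{-1}\int|u|v^2\eta^5\le C\delta^{-2}X_0^2+C\delta^{-1}\|u\|_{2,5}\|v\eta^3\|_{5,50/19}^{5/3}X_0^{1/3}.
\]
Since $\frac25+\frac{57}{50}\ge\frac32$, we have $\|v\eta^3\|_{5,50/19}\le CX$. So $X\le C\delta^{-3}X_0$, and therefore
\[
\|g^p\|_{L^{10/3}(Q_\rho)}\le C\delta^{-3}\|g^p\|_{L^2(Q_{\rho+\delta})}.
\]
Iterate with $p=(5/3)^j$ and $\delta=2^{-j-2}$ for $j\ge0$.
\end{proof}

\begin{lemma}\label{morrey}
Let $\mathcal U\subset\cO$ be open. Suppose that, for some $A,r>0$, a suitable weak solution satisfies $\int_{Q_\rho(z)}|U|^3\le A\rho^{17/4}$ for all $z\in\mathcal U$ and $\rho\le r$. Then $\mathcal U\cap\cS=\emptyset$.
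\end{lemma}

\begin{proof}
Let $Q\Subset\mathcal U$ be an open cylinder. Since $\frac{17}4>4$, summation over dyadic shells gives
\begin{equation}\label{pot}
\sup_{(x,t)\in Q}\int_{Q\cap\{s<t\}}\frac{1+|U(y,s)|^3}{(|x-y|+\sqrt{t-s})^4}\,dy\,ds<\infty.
\end{equation}
The heat kernel and the Oseen kernel are bounded by $C(|x|+\sqrt t)^{-3}$, and their gradients by $C(|x|+\sqrt t)^{-4}$. We have
\begin{gather*}
(\partial_t-\Delta)n=-\nabla\cdot\big(n(u+b)\big),\qquad(\partial_t-\Delta)\nabla c=-\nabla\big(u\cdot\nabla c+\kappa(c)n\big),\\
(\partial_t-\Delta)u+\nabla P=-\nabla\cdot(u\otimes u)-f.
\end{gather*}
The four sources $n(u+b)$, $u\cdot\nabla c+\kappa(c)n$, $u\otimes u$ and $f$ are bounded by $K(1+|U|^3)$. Multiply them by $1_Q$ and form the corresponding heat and Stokes potentials in the whole space. These are bounded on $Q$ by \eqref{pot}.

The functions $n$ and $\nabla c$ differ from their potentials by caloric functions, so they are locally bounded in $Q$. Let $v$ be $u$ minus its potential. Then $v\in L^\infty_tL^2_x(Q)$, $\nabla\cdot v=0$, and $\nabla\times v$ is caloric, hence smooth. Interior estimates for $-\Delta v=\nabla\times(\nabla\times v)$ at almost every time show that $v$ is locally bounded too.
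\end{proof}

The last result is not used above. Its proof follows the usual construction (compare \cite{W12,W16,CLWW0,CY}), and its purpose is to verify \eqref{lei}.

\begin{proposition}\label{exist}
Assume \eqref{hyp2} and $\nabla\phi\in L^\infty(\R^3)$. Let $n_0,c_0\ge0$ satisfy $(n_0+1)\ln(n_0+1)\in L^1$, $c_0\in L^1\cap L^\infty$ and $\nabla\sqrt{c_0}\in L^2$, and let $u_0\in L^2_\sigma$. Then there is a suitable weak solution in $\R^3\times(0,\infty)$ that attains these data in the sense of distributions.
\end{proposition}

\begin{proof}
Put $M=\|c_0\|_{L^\infty}$, $a=(1+\max_{[0,M]}\chi)^{-1}$, $\alpha=2/\Theta_0$ and $\beta=9\alpha(M+a)$. Let $\sigma(s)=\epsilon^{-1}\ln(1+\epsilon s)$, and let $S_\epsilon$ be a spatial mollifier. Take smooth approximations of the data, with positive density, and solve
\begin{gather*}
\cL n=-\nabla\cdot(nb_\epsilon),\qquad b_\epsilon=\sigma'(n)\chi(c)\nabla c,\qquad\cL c=-\sigma(n)\kappa(c),\\
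\partial_tu+S_\epsilon u\cdot\nabla u-\Delta u+\nabla P=-S_\epsilon f,\qquad\nabla\cdot u=0.
\end{gather*}
The contraction principle in $(L^1\cap L^\infty)\times(H^1\cap W^{1,\infty})\times H^3$ gives a local solution, which is classical by Schauder theory. It has $n>0$, constant mass and $0\le c\le M$. The mass bounds $S_\epsilon f$ in every $H^k$, so $u$ stays bounded in $H^3$ on finite intervals. Since $n\sigma'(n)\le1/\epsilon$ and $\sigma(n)\le n$, Duhamel's formula gives linear singular Gronwall inequalities for the norms of $n$ and $c$. The solution is therefore global.

\emph{The local inequality.} Put $q=\nabla w\otimes\nabla w/w$ and $B=\nabla^2w-q$. Direct computation gives
\begin{align*}
\cL(n\ln n)+\nabla\cdot\big((n\ln n+n)b_\epsilon\big)&=-4|\nabla\sqrt n|^2+\chi\nabla\sigma(n)\cdot\nabla c,\\
\cL|\nabla w|^2+2|B|^2+2w\nabla u:q&=-\frac{\kappa}{2w^2}\nabla\sigma(n)\cdot\nabla c-\sigma(n)\Big(\frac{\kappa'}{2w^2}-\frac\kappa{4w^4}\Big)|\nabla c|^2.
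\end{align*}
By convexity $\kappa'\ge\Theta_0\chi$, so the last bracket is at least $\Theta_0\chi/(4w^2)$. Add $\alpha$ times the second identity to the first. Since $n\sigma'(n)^2\le\sigma(n)$, $a\le w^2$ and $a\chi\le1$, the remaining cross term satisfies
\[
\frac{a\chi}{w^2}\nabla\sigma(n)\cdot\nabla c\le2|\nabla\sqrt n|^2+\frac{\chi\sigma(n)}{2w^2}|\nabla c|^2,
\]
and is absorbed. Next, \eqref{qid} reads $\nabla\cdot(|q|\nabla w)=2B:q+|q|\operatorname{tr}B+2|q|^2\ge|q|^2-4|B|^2$. With $|\Delta w|^2\le6|B|^2+2|q|^2$, this gives
\[
2|B|^2\ge\tfrac19\big(|\Delta w|^2+|q|^2\big)-\tfrac13\nabla\cdot(|q|\nabla w).
\]
Finally, $2w|\nabla u||q|\le\frac19|q|^2+9(M+a)|\nabla u|^2$ and $|q||\nabla w|\le|\nabla c|^3/(8a^2)$. Adding $\beta$ times the local identity for $|u|^2$ yields \eqref{lei} with $\Lambda=\alpha/(24a^2)$. At this level $b$ is replaced by $b_\epsilon$, $f$ by $S_\epsilon f$, and the drift of $|u|^2$ by $S_\epsilon u$.

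\emph{Uniform bounds.} Repeat the computation with $(n+1)\ln(n+1)$ and integrate over $\R^3$. The cross term is now $\chi(\frac a{w^2}-\frac1{n+1})\nabla\sigma(n)\cdot\nabla c$, which is absorbed up to $\chi^2|\nabla c|^2$. With $K$ independent of $\epsilon$,
\begin{multline*}
\frac d{dt}\int\big[(n+1)\ln(n+1)+\alpha|\nabla w|^2+\beta|u|^2\big]+\int\big[2|\nabla\sqrt{n+1}|^2+\tfrac\alpha9|\Delta w|^2+\beta|\nabla u|^2\big]\\
\le K\|\nabla w\|_2^2+K\|n\|_{6/5}\|\nabla u\|_2.
\end{multline*}
Splitting at $n=1$ and interpolating between $L^1$ and $L^3$ gives $\|n\|_{6/5}^2\le K(1+\|\nabla\sqrt{n+1}\|_2)$. So Gronwall's inequality bounds the energy and the dissipation on finite intervals.

\emph{The limit.} These bounds control $U$ in $L^{10/3}$, $\nabla n$ in $L^{5/4}$, and $P$, $\nabla^2c$, $\partial_tc$ in $L^{5/3}$, locally in $\R^3\times[0,\infty)$. The equations bound $\partial_tn$ and $\partial_tu$ locally in $L^{10/9}_tW^{-1,10/9}_x$. By the Aubin-Lions lemma, along a subsequence $c$ and $U$ converge almost everywhere, $U$ converges in $L^p_{\rm loc}$ for $p<\frac{10}3$, and $P$ converges weakly. This suffices to pass to the limit in the equations, the initial data and the right side of \eqref{lei}, and in its first term for almost every $t$. The local inequality also bounds $\nabla\sqrt n$ in $L^2_{\rm loc}$, and the dissipation is weakly lower semicontinuous.
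\end{proof}

\end{document}
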